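\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\Shi}{\mathtt{Shi}}
\newcommand{\Cox}{\mathtt{Cox}}
\newcommand{\Cat}{\mathtt{Cat}}

\begin{document}

\title{Deleted Shi arrangements of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong and Rhoades in type $A$, and Dong in types $B$ and $C$, computed the characteristic polynomial of every arrangement between the Coxeter and the Shi arrangements. We give one formula for all root systems and all arrangements between two consecutive extended Catalan arrangements. It is a sum of products of linear factors determined by the Orlik--Solomon exponents, and it has a counterpart for the characteristic quasi-polynomial. We then consider Dong's $I$-deleted Shi arrangement, attached to a parabolic subalgebra. We find its characteristic polynomial in closed form for $B_n$, and we decide in every type exactly when its cone is free.
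\end{abstract}

\maketitle

\section{Introduction}

Let $\frg$ be a complex simple Lie algebra of rank $l$, whose root system $\Delta$ spans the Euclidean space $V$. Choose simple and positive roots $\Pi=\{\alpha_1,\dots,\alpha_l\}\subseteq\Delta^+$, numbered as in \cite{Bou}. Write $W$ for the Weyl group and $h$ for the Coxeter number. For $\alpha\in\Delta$ and $j\in\bbZ$ put $H_{\alpha,j}=\{v\in V\mid (v,\alpha)=j\}$. The \emph{extended Catalan arrangements} are
$$
\Cat^m=\{H_{\alpha,j}\mid \alpha\in\Delta,\ 0\le j\le m\},\qquad m\geq 0,
$$
and $\Cox=\Cat^0$ is the \emph{Coxeter arrangement}. Every arrangement between $\Cat^{k-1}$ and $\Cat^k$ has the form
\begin{equation}
\Shi^k(G)=\Cat^{k-1}\cup\{H_{\alpha,k}\mid\alpha\in G\},\qquad G\subseteq\Delta.
\end{equation}
For $G=\Delta^+$ this is the extended Shi arrangement. For $k=1$ and $G\subseteq\Delta^+$ it is the \emph{deleted Shi arrangement} $\Shi(G)$.

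Armstrong and Rhoades \cite{AR} computed the characteristic polynomial $\chi(\Shi(G),t)$ in type $A$. Dong \cite[Theorem 1.2]{D} proved that for $B_n$ and $C_n$
\begin{equation}\label{dong}
\chi(\Shi(G),t)=\sum_{j=0}^n(-1)^j s_j(G)\prod_{i=j+1}^n(t-2i+1).
\end{equation}
Here $s_j(G)$ counts the $j$-element \emph{quasi-antichains} in $G$, that is, the subsets in which no difference is a nonzero integer multiple of a root. He also stated a formula for $D_n$, which needs a correction (Remark \ref{rmk-D}).

Later work has gone in two directions. In type $A$, Chen, Li and Wang \cite{CLW1} treat all arrangements between $\Cox$ and $\Cat^m$. In other classical types there are formulae for certain interval deformations \cite{CLW2} and for deletions of single hyperplanes \cite{HN,HKNO}. For general $\frg$, Ashraf, Tran and Yoshinaga \cite[\S5]{ATY}, working with Worpitzky-compatible sets of roots, write the characteristic quasi-polynomials of deleted Shi arrangements as sums over $W$ of shifted Ehrhart quasi-polynomials.

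Our first aim is a formula of the shape \eqref{dong} with no restriction on $\frg$, $k$ or $G$. Call $S\subseteq\Delta$ a \emph{parabolic base} if it is $W$-conjugate to a subset of $\Pi$, and let $\caB(G)$ be the set of parabolic bases contained in $G$. By Orlik and Solomon \cite{OS}, the restriction of $\Cox$ to $X_S=\bigcap_{\alpha\in S}H_{\alpha,0}$ has characteristic polynomial
$$
\chi_S(t)=\prod_{i=1}^{l-|S|}(t-b_i^S),
$$
where the $b_i^S$ are positive integers. They depend only on the conjugacy class of $S$, and they are tabulated in \cite{OS}.

\begin{thm}\label{thm-main}
For every $\frg$, every $k\geq1$ and every $G\subseteq\Delta$,
\begin{align*}
\chi(\Shi^k(G),t)&=\sum_{S\in\caB(G)}(-1)^{|S|}\prod_{i=1}^{l-|S|}(t-kh+b_i^S)\\
&=\sum_{S\in\caB(\Delta\setminus G)}\ \prod_{i=1}^{l-|S|}(t-kh-b_i^S).
\end{align*}
\end{thm}

For $B_n$ and $C_n$, with $k=1$ and $G\subseteq\Delta^+$, the first line is \eqref{dong}. In type $A$ both lines are in \cite{CLW1}. Theorem \ref{thm-quasi} is the corresponding statement modulo any $q>kh$. Products of linear factors cannot be expected for deletions from all layers of $\Cat^m$, see Remark \ref{rmk-sharp}.

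The proof counts lattice points in dilated alcoves. This technique is due to Haiman \cite{Ha}, Sommers \cite{So}, Athanasiadis \cite{At2} and Yoshinaga \cite{Y2}. In particular, Sommers related the stabilizers of such points to the polynomials $\chi_S$. What we add is to keep track of the actual base attached to each point, and to apply Ehrhart reciprocity to this refined count.

Our second aim concerns the main example of \cite{D}. For $I\subseteq\Pi$ put
$$
C_I=\{\beta\in\Delta^+\mid \beta-\alpha\notin\Delta\cup\{0\}\text{ for all }\alpha\in I\},\qquad \Shi^k_I=\Shi^k(C_I).
$$
By \cite[Lemma 2.2 and Theorem 2.1]{D}, $\Shi^1_I$ is the \emph{$I$-deleted Shi arrangement}, whose dominant regions correspond to the ad-nilpotent ideals of the parabolic subalgebra $\frp_I$. Dong showed that its cone is free in type $A$, and that its characteristic polynomial has integer roots in type $C$. The complete answer is as follows.

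\begin{thm}\label{thm-free}
Let $k\geq1$ and $I\subseteq\Pi$. The cone of $\Shi^k_I$ is free if and only if one of the following holds:
\begin{itemize}
\item[(a)] $I=\emptyset$ or $|\Pi\setminus I|\leq1$;
\item[(b)] $\frg$ is of type $A$ or $C$;
\item[(c)] $\frg$ is of type $B$ and $\Pi\setminus I$ is connected in the Dynkin diagram.
\end{itemize}
Outside types $D$ and $E$, the cone is free if and only if all roots of $\chi(\Shi^k_I,t)$ are integers. This equivalence fails for $D_7$.
\end{thm}

A criterion of Abe, Terao and Tran, which extends one of Yoshinaga \cite{Y1}, reduces the freeness question to a subarrangement of $\Cox$. Our task is to decide when that subarrangement is free.

Section 2 recalls the tools. Theorem \ref{thm-main} is proved in Section 3. Section 4 computes $\chi(\Shi^k_I,t)$ for $B_n$, and Section 5 proves Theorem \ref{thm-free}.

\section{The finite field method, parabolic bases and freeness}

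\subsection{The finite field method}
Let $\check Q\subseteq\check P$ be the coroot and coweight lattices, and put $T_q=\check P/q\check P$ for $q\geq1$. For $x\in T_q$ and $\alpha\in\Delta$, the pairing $(x,\alpha)$ is a residue modulo $q$. We say that $x$ \emph{avoids} an arrangement $\caA$ of hyperplanes $H_{\alpha,j}$ if $(x,\alpha)\not\equiv j$ for every $H_{\alpha,j}\in\caA$. Let $M(\caA,q)$ count such $x$. The finite field method \cite[Theorem 2.2]{At1} says that
\begin{equation}\label{ff}
M(\caA,p)=\chi(\caA,p)\quad\text{for all large primes }p.
\end{equation}

\subsection{Parabolic bases}
A \emph{flat} is an intersection $X$ of hyperplanes of $\Cox$. Put $\Delta_X=\Delta\cap X^\perp$. The parabolic bases are exactly the bases (simple systems) of the root systems $\Delta_X$. The empty root system has one base, namely $\emptyset$. We write
$$
F_G(t)=\sum_{S\in\caB(G)}\chi_S(t).
$$

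For $x\in T_q$ consider the root system $\Delta_x=\{\alpha\in\Delta\mid (x,\alpha)\equiv0\}$. If $p$ is a large prime, reduction modulo $p$ preserves the linear dependence and independence of sets of roots. So each $\Delta_x$ with $x\in T_p$ equals some $\Delta_X$. The finite field method, applied to the restriction $\Cox^X$, gives
\begin{equation}\label{strata}
\#\{x\in T_p\mid\Delta_x=\Delta_X\}=\chi(\Cox^X,p).
\end{equation}

We recall the classical values from \cite{OS}. Put $d=l-|S|$. The $b_i^S$ are $1,2,\dots,d$ in type $A$, and $1,3,\dots,2d-1$ in types $B$ and $C$. For $D_n$ and $d\geq1$ they are
\begin{equation}\label{OS-D}
1,3,\dots,2d-3,\quad 2d-1-s.
\end{equation}
Here $s=0$ if some coordinate vanishes on $X_S$. Otherwise $s$ is the number of coordinates which occur in no root of $S$.

For $B_n$ set $e_{n+1}=0$, so that every positive root is $e_i+e_j$ with $i<j\le n$, or $e_i-e_j$ with $i<j\le n+1$. We say that $e_i\pm e_j$ \emph{occupies} the symbols $+i$ and $\pm j$.

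\begin{lemma}\label{lem-B}
For $B_n$, a set $S\subseteq\Delta^+$ is a parabolic base if and only if no symbol is occupied twice.
\end{lemma}
\begin{proof}
The condition says that $S$ has at most one short root and that no two of its roots share a signed coordinate. In this form it is $W$-invariant and holds for $\Pi$, so it is necessary.

Conversely, view the long roots of $S$ as edges on $\{1,\dots,n\}$. Each index lies in at most two roots, and then with opposite signs. A cycle would give positive roots with sum zero. Hence the edges form disjoint paths, and the short root, if any, sits at an end of one of them. A signed permutation now carries $S$ into $\Pi$.
\end{proof}

The same argument applies to $C_n$, with $2e_i$ in place of $e_i$. In both types the condition of the lemma describes the quasi-antichains.

\subsection{Free arrangements}
For $\Sigma\subseteq\Delta^+$ put $\caA(\Sigma)=\{H_{\alpha,0}\mid\alpha\in\Sigma\}$. We use the following facts about central arrangements, see \cite[Chapters 4 and 6]{OT}.
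\begin{itemize}
\item[$\bullet$] If $\caA$ is free, the roots of $\chi(\caA,t)$ are its exponents. In particular they are integers.
\item[$\bullet$] Localizations of free arrangements are free. Thus if $\caA(\Sigma)$ is free, so is $\caA(\Sigma\cap U)$ for every subspace $U$.
\item[$\bullet$] (Addition--deletion.) Let $H\in\caA$, and let the restriction $\caA^H$ be free with exponents $d_1,\dots,d_{l-1}$. Then $\caA$ is free with exponents $d_1,\dots,d_{l-1},d$ if and only if $\caA\setminus\{H\}$ is free with exponents $d_1,\dots,d_{l-1},d-1$.
\item[$\bullet$] $\Cox$ is free with the exponents $m_1\le\dots\le m_l=h-1$ of $W$. For $H\in\Cox$, the restriction $\Cox^H$ is free with exponents $m_1,\dots,m_{l-1}$ \cite{OST}.
\end{itemize}

The next lemma is the usual inductive step for supersolvable arrangements.

\begin{lemma}\label{lem-elim}
Let $\caA'$ consist of the hyperplanes of a central arrangement $\caA$ whose equations do not involve a given coordinate. Suppose that the intersection of any two members of $\caA\setminus\caA'$ lies in a member of $\caA'$. If $\caA'$ is free, so is $\caA$.
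\end{lemma}
\begin{proof}
Add the hyperplanes of $\caA\setminus\caA'$ one at a time. Each restriction is isomorphic to $\caA'$, viewed in the remaining coordinates, so addition--deletion applies.
\end{proof}

\begin{thm}\label{thm-AT}
\emph{(\cite[Theorem 1.6]{ATe} and \cite[Theorem 1.8]{ATr})}
Let $G\subseteq\Delta^+$ and $k\ge1$. Suppose that $G$ contains $\Delta_X\cap\Delta^+$ whenever $\Delta_X$ has rank two and $G$ contains both of its simple roots. Then the cone of $\Shi^k(G)$ is free if and only if $\caA(\Delta^+\setminus G)$ is free.
\end{thm}

\section{Characteristic polynomial of $\Shi^k(G)$}

\subsection{Alcove coordinates}
Let $\theta=\sum_{i=1}^l c_i\alpha_i$ be the highest root. Put $\alpha_0=-\theta$ and $c_0=1$, so that $\sum_{i=0}^lc_i=h$. Let $\kappa=[\check P:\check Q]$ and
$$
Z_q=\Big\{n=(n_0,\dots,n_l)\in\bbZ_{\geq0}^{l+1}\ \Big|\ \sum_{i=0}^l c_in_i=q\Big\}.
$$
For $n\in Z_q$ define $y(n)\in\check P$ by $(y(n),\alpha_i)=n_i$ for $1\le i\le l$. Then $(y(n),\alpha_0)=n_0-q$. If $A$ is the fundamental alcove, the $y(n)$ are exactly the points of $q\overline A\cap\check P$.

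\begin{lemma}\label{lem-cover}
Let $q\geq1$. The map
$$
(w,n)\mapsto\big(w\,y(n)+q\check P,\ \{w\alpha_i\mid n_i=0\}\big)
$$
sends $W\times Z_q$ onto the set of pairs $(x,S)$ with $x\in T_q$ and $S$ a base of $\Delta_x$. Every fibre has $\kappa$ elements.
\end{lemma}
\begin{proof}
The regions cut out by all the $H_{\alpha,jq}$, $j\in\bbZ$, are the simplices $B=q(wA+\lambda)$, with $(w,\lambda)\in W\times\check Q$ uniquely determined by $B$. Let $\Omega$ be the set of pairs $(B,v)$ with $v\in\overline B\cap\check P$. Writing $v=w\,y(n)+q\lambda$ identifies the translation orbits $\Omega/q\check Q$ with $W\times Z_q$.

Now fix $v\in\check P$, with class $x\in T_q$. The hyperplanes through $v$ form a translate of the Coxeter arrangement of $\Delta_x$. So the simplices $B$ with $v\in\overline B$ correspond bijectively to the bases of $\Delta_x$. The base of $B$ consists of the inward normal roots of the walls of $B$ through $v$, that is, of the $w\alpha_i$ with $n_i=0$. Thus $\Omega/q\check P$ is the set of pairs $(x,S)$. Since $q\check P$ acts freely on $\Omega$, the projection $\Omega/q\check Q\to\Omega/q\check P$ is $\kappa$-to-one.
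\end{proof}

For $x\in T_q$ put $E_k(x)=\{\alpha\in\Delta\mid(x,\alpha)\equiv k\}$.

\begin{lemma}\label{lem-shift}
Let $q>kh$ and $S\subseteq\Delta$. The number of $x\in T_q$ which avoid $\Cat^{k-1}$ and satisfy $E_k(x)=S$ equals the number of $x\in T_{q-kh}$ such that $S$ is a base of $\Delta_x$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-cover}, the map $(w,n)\mapsto x=w\,y(n)$ is $\kappa$-to-one from the pairs with all $n_i>0$ onto the points avoiding $\Cox$. Take such a pair.

Every root can be written as $\gamma=\sum_{i=0}^la_i\alpha_i$ with integers $0\le a_i\le c_i$. For $\gamma>0$ take $a_0=0$, and for $\gamma<0$ use $\gamma=\alpha_0+(\theta+\gamma)$. As $\gamma\neq0$, the vector $(a_i)$ is neither zero nor $(c_i)$. Therefore $(x,w\gamma)$ is represented by the integer $\sum a_in_i$, which lies strictly between $0$ and $q$. This integer is $n_i$ if $\gamma=\alpha_i$. For every other root, $\sum a_i\geq2$.

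It follows that $x$ avoids $\Cat^{k-1}$ if and only if all $n_i\geq k$. In that case, since $2k>k$,
$$
E_k(x)=\{w\alpha_i\mid n_i=k\}.
$$
Subtracting $k$ from each coordinate identifies these $n$ with $Z_{q-kh}$. Now apply Lemma \ref{lem-cover} to $q-kh$.
\end{proof}

\subsection{The characteristic quasi-polynomial}
For $G\subseteq\Delta$ and $m\geq1$ define
$$
N_G(m)=\#\{(x,S)\mid x\in T_m,\ S\subseteq G\text{ is a base of }\Delta_x\}.
$$
If $G\subseteq\Delta^+$, this is the number of $x\in T_m$ such that the simple roots of $\Delta_x\cap\Delta^+$ lie in $G$. Let $c$ be the least common multiple of the $c_i$.

\begin{thm}\label{thm-quasi}
The function $N_G$ extends to a quasi-polynomial on $\bbZ$ with period $c$. For every integer $q>kh$,
$$
M(\Shi^k(G),q)=N_{\Delta\setminus G}(q-kh)=(-1)^lN_G(kh-q).
$$
\end{thm}
\begin{proof}
A point $x$ avoids $\Shi^k(G)$ if and only if it avoids $\Cat^{k-1}$ and $E_k(x)\subseteq\Delta\setminus G$. Summing Lemma \ref{lem-shift} over $S\subseteq\Delta\setminus G$ gives the first equality.

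Let $L$ be the Ehrhart quasi-polynomial of $\overline A$ with respect to $\check P$. It has period $c$, and $L(m)=|Z_m|$ for $m\geq0$. For $m>0$, Ehrhart reciprocity \cite[\S4.6]{St} says that $(-1)^lL(-m)$ counts the $n\in Z_m$ with all $n_i>0$. Hence $L$ vanishes at $-1,\dots,1-h$, and
$$
L(-m)=(-1)^lL(m-h)
$$
as quasi-polynomials.

Let $d_G(w)$ be the sum of the $c_i$ over those $0\le i\le l$ with $w\alpha_i\notin G$. By Lemma \ref{lem-cover}, $\kappa N_G(m)$ counts the $(w,n)\in W\times Z_m$ such that $n_i\geq1$ whenever $w\alpha_i\notin G$. So
$$
N_G(m)=\frac1\kappa\sum_{w\in W}L(m-d_G(w)),\qquad m\geq1.
$$
The right side is the required extension. Since $d_G(w)+d_{\Delta\setminus G}(w)=h$, we obtain
$$
N_G(-m)=\frac{(-1)^l}\kappa\sum_{w\in W}L(m+d_G(w)-h)=(-1)^lN_{\Delta\setminus G}(m).
$$
This gives the second equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By \eqref{strata}, $N_G(p)=F_G(p)$ for all large primes $p$. Every residue class coprime to $c$ contains infinitely many primes, and $N_G$ is a polynomial on each class. Hence $N_G(m)=F_G(m)$ for every $m\in\bbZ$ coprime to $c$. The same holds for $\Delta\setminus G$.

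Each prime divisor of $c$ divides $h$, as one sees from the tables in \cite{Bou}. So $p-kh$ is coprime to $c$ when $p$ is a large prime. Now \eqref{ff} and Theorem \ref{thm-quasi} give
\begin{equation}\label{main-F}
\chi(\Shi^k(G),t)=F_{\Delta\setminus G}(t-kh)=(-1)^lF_G(kh-t)
\end{equation}
for infinitely many $t$, and thus identically. Expanding the $\chi_S$ gives the theorem. \qed

\subsection{Consequences}
The first item below evaluates, for every $\frg$, the numbers $f(S)$ which are computed type by type in \cite{AR,D}.

\begin{cor}\label{cor}
\emph{(i)} For a large prime $p$, let $f(S)$ count the $x\in T_p$ which avoid $\Cat^{k-1}$ and satisfy $E_k(x)\supseteq S$. Then $f(S)=\prod_i(p-kh+b_i^S)$ if $S$ is a parabolic base, and $f(S)=0$ otherwise.

\emph{(ii)} $\Shi^k(G)$ has $F_G(kh+1)$ regions, of which $F_G(kh-1)$ are bounded.

\emph{(iii)} $\chi(\Shi^k(G),t)=(-1)^l\chi(\Shi^k(\Delta\setminus G),2kh-t)$.
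\end{cor}
\begin{proof}
By inclusion--exclusion, $\chi(\Shi^k(G),p)=\sum_{S\subseteq G}(-1)^{|S|}f(S)$ for every $G$. Compare this with Theorem \ref{thm-main} and use induction on $|G|$ to get (i). Parts (ii) and (iii) follow from \eqref{main-F}, together with Zaslavsky's theorem \cite{Za} for (ii).
\end{proof}

\begin{rmk}\label{rmk-D}
For $D_4$ the set $S=\{e_1\pm e_2,e_3\pm e_4\}$ is a quasi-antichain. The equations $(x,\alpha)=1$, $\alpha\in S$, force $x_1=x_3$, so $f(S)=0$. This contradicts Lemma 6.2 and Corollary 6.3 of the arXiv version of \cite{D}, on which the formula for $D_n$ there rests. The correct formula is Theorem \ref{thm-main} with the values \eqref{OS-D}.
\end{rmk}

\begin{rmk}\label{rmk-sharp}
Let $\frg=D_4$, and delete one hyperplane $H_{\alpha,1}$ from $\Cat^3$. By the proof of Lemma \ref{lem-shift}, the points gained correspond to the $(w,n)$ such that $w\alpha_i=\alpha$ and $n_i=1$ for some $i$, while the other coordinates are at least $4$. Each $i$ admits $8$ elements $w$, and $\kappa=4$. Let $L'(m)$ and $L''(m)$ count the nonnegative solutions of $n_1+n_2+n_3+2n_4=m$ and $n_1+n_2+n_3+n_4=m$. For a large prime $p$ the gain is
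$$
8L'(p-21)+2L''(p-18)=(p-17)\big((p-18)^2+3\big).
$$
So the terms contributed by inner layers need not split into real linear factors.
\end{rmk}

\section{Characteristic polynomial of $\Shi^k_I$: type $B$}

\subsection{Reduction to a central arrangement}
In this subsection $\frg$ is arbitrary. Put $\Sigma_I=\Delta^+\setminus C_I$ and $\caA_I=\caA(\Sigma_I)$. Call $G\subseteq\Delta^+$ \emph{closed} if it contains every root which is a sum of two of its members.

\begin{lemma}\label{lem-closed}
\emph{(i)} If $G\subseteq\Delta^+$ is closed, then $\chi(\caA(\Delta^+\setminus G),t)=F_G(t)$.

\emph{(ii)} The set $C_I$ is closed, and $\chi(\Shi^k_I,t)=(-1)^l\chi(\caA_I,kh-t)$. The cone of $\Shi^k_I$ is free if and only if $\caA_I$ is free.
\end{lemma}
\begin{proof}
By induction on the height, a closed set contains $\Delta_X\cap\Delta^+$ as soon as it contains its simple roots. A point $x\in T_p$ avoids $\caA(\Delta^+\setminus G)$ if and only if $\Delta_x\cap\Delta^+\subseteq G$. So (i) follows from \eqref{ff} and \eqref{strata}.

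A positive root $\beta$ lies in $C_I$ if and only if $[\frg_{-\alpha},\frg_\beta]=0$ for all $\alpha\in I$. By the Jacobi identity, $C_I$ is closed. Now use (i), \eqref{main-F} and Theorem \ref{thm-AT}.
\end{proof}

\subsection{The formula for $B_n$}\label{sec-blocks}
Let $\frg$ be $B_n$ or $C_n$. Put $r=|I|$ and $m=n-r$, and write $\Pi\setminus I=\{\alpha_{j_1},\dots,\alpha_{j_m}\}$ with $j_1<\dots<j_m$. Set $j_0=0$ and $i_a=j_{a-1}+1$ for $1\le a\le m+1$. Finally let
$$
\Lambda=\{a\mid 1\le a\le m,\ i_a<j_a\}.
$$
Then $\Pi\setminus I$ is connected or empty if and only if $\Lambda\subseteq\{1\}$.

Now take $B_n$, again with $e_{n+1}=0$. The root $e_i-e_j$ lies in $C_I$ if and only if $\alpha_i,\alpha_{j-1}\notin I$. The root $e_i+e_j$, $i<j\le n$, lies in $C_I$ if and only if $\alpha_j\notin I$ and either $\alpha_i\notin I$ or $i=j-1$. So $C_I$ is the disjoint union of $m$ \emph{rows}, where row $a$ consists of
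\begin{equation}\label{rows}
e_{j_a}-e_{i_b}\ \ (a<b\le m+1),\qquad e_{j_a}+e_{j_b}\ \ (a<b\le m),
\end{equation}
together with the \emph{special} root $e_{j_a-1}+e_{j_a}$ if $a\in\Lambda$.

\begin{thm}\label{thm-B}
For $B_n$ we have $\chi(\caA_I,t)=P_I(t-2r)\prod_{i=1}^r(t-2i+1)$, where
$$
P_I(u)=\sum_{T\subseteq\Lambda}\ \prod_{\substack{1\le a\le m\\ a\notin T}}\big(u+\#\{b\in T\mid b>a\}\big).
$$
All roots of $P_I$ are integers if and only if $\Lambda\subseteq\{1\}$.
\end{thm}
\begin{proof}
We argue as in the factorization of rook polynomials \cite{GJW}. All roots in row $a$ occupy $+j_a$. By Lemma \ref{lem-B}, a parabolic base $S\subseteq C_I$ therefore meets each row at most once. With $u=t-2r$ we have
$$
\chi_S(t)=\prod_{i=1}^r(t-2i+1)\prod_{s=1}^{m-|S|}(u-2s+1).
$$
Fix the set $T\subseteq\Lambda$ of rows in which $S$ uses the special root. Build $S$ through the rows $a=m,m-1,\dots,1$, giving the weight $u-2s+1$ to the $s$-th row left empty. A row in $T$ has exactly one allowed choice.

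Let $a\notin T$. Suppose that, among the rows $b>a$, exactly $\tau$ lie in $T$ and exactly $d$ were left empty. Leaving row $a$ empty has weight $u-2d-1$. Otherwise we must pick a root from \eqref{rows}. Its first symbol $+j_a$ is still free, and its second is one of the $2(m-a)+1$ symbols $-i_b$, $+j_b$ with $b>a$. The earlier choices occupy $\tau+2(m-a-\tau-d)$ of these, which leaves $2d+\tau+1$. So the total weight of row $a$ is $u+\tau$, whatever the earlier choices were. Summing over $T$ and using Lemma \ref{lem-closed} proves the formula.

If $\Lambda\subseteq\{1\}$, then $P_I(u)$ is $u^m$ or $u^{m-1}(u+1)$. In general, with $\sigma=\sum_{b\in\Lambda}(b-1)$,
$$
P_I(u)=u^m+|\Lambda|u^{m-1}+\Big(\binom{|\Lambda|}{2}+\sigma\Big)u^{m-2}+\cdots.
$$
So its roots $u_i$ satisfy $\sum u_i(u_i+1)=-2\sigma$. If they are integers, the left side is nonnegative. Then $\sigma=0$, that is, $\Lambda\subseteq\{1\}$.
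\end{proof}

\section{Freeness of $\Shi^k_I$}

By Lemma \ref{lem-closed} it suffices to study $\caA_I$. Let $J\subseteq\Pi$ span the subsystem $\Delta_J$. Then $\Sigma_I\cap\Delta_J$ is the set $\Sigma_{I\cap J}$ formed in $\Delta_J$, because $\beta-\alpha\notin\Delta\cup\{0\}$ for $\beta\in\Delta_J\cap\Delta^+$ and $\alpha\in\Pi\setminus J$. By localization, \emph{freeness passes from $(\Pi,I)$ to $(J,I\cap J)$}.

\subsection{The free cases}

\begin{lemma}\label{lem-free}
In cases \emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem \ref{thm-free}, $\caA_I$ is free.
\end{lemma}
\begin{proof}
(a) If $I=\emptyset$ then $\caA_I$ is empty, and if $I=\Pi$ then $\caA_I=\Cox$. Let $|\Pi\setminus I|=1$, and let $\varpi$ be the fundamental coweight orthogonal to $I$. Each $\beta\in C_I$ is $\beta'+s\varpi$ with $s>0$ and $\beta'$ in the span of $I$. Moreover $(\beta',\alpha)=(\beta,\alpha)\le0$ for $\alpha\in I$. Two such antidominant vectors $\beta'$ have nonnegative inner product. So any two members of $C_I$ have positive inner product, and every $\Delta_X$ of rank two has a simple root in $\Sigma_I$.

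Delete the hyperplanes $H=H_{\beta,0}$, $\beta\in C_I$, from $\Cox$ one at a time. By what was just shown, the restriction to $H$ at each step is all of $\Cox^H$. By addition--deletion, $\caA_I$ is free with exponents $m_1,\dots,m_{l-1},h-1-|C_I|$.

(b) Type $A_{n-1}$ follows from $C_n$ by passing to a subdiagram. For $C_n$, in the notation of \S\ref{sec-blocks}, the set $C_I$ consists of
$$
e_{j_a}-e_{i_b}\ \ (a<b\le m+1,\ i_b\le n),\qquad e_{j_a}+e_{j_b}\ \ (a\le b\le m).
$$
Let $K=\{1,\dots,n\}\setminus\{j_1,\dots,j_m\}$. On the coordinates in $K$, $\caA_I$ is a full Coxeter arrangement, hence free. We adjoin the coordinates $j_m,\dots,j_1$ in this order and apply Lemma \ref{lem-elim} at each step.

When $j=j_a$ is adjoined, the new roots of $\Sigma_I$ are, up to sign, of two kinds. The first kind is $e_j+e_p$ with $p\in K$. The second is $e_j-e_p$, where $p$ is an index already present and $p\neq i_b$ for all $b>a$. Consider the difference of two new roots.
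\begin{itemize}
\item[$\bullet$] For two roots of the first kind, it involves only $K$.
\item[$\bullet$] For one root of each kind, it is $\pm(e_p+e_{p'})$ with $p\in K$. The root $e_p+e_{p'}$ is not in $C_I$.
\item[$\bullet$] For two roots of the second kind, it is $\pm(e_p-e_{p'})$ with $p<p'$. If $e_p-e_{p'}\in C_I$, then $p=j_b$ and $p'=i_{b'}$ with $a<b<b'$, which was excluded.
\end{itemize}
In each case the difference defines a hyperplane already present, as required.

(c) Define $K$ in the same way. Since $i_b=j_b$ for $2\le b\le m$, \eqref{rows} shows that no root of $\Sigma_I$ involves two of the $j_a$. All positive roots supported on $K$ lie in $\Sigma_I$. Up to sign, the roots of $\Sigma_I$ involving $j_a$ are among $e_{j_a}$ and $e_{j_a}\pm e_p$, $p\in K$. The difference of two of them is a multiple of a root supported on $K$. So Lemma \ref{lem-elim} applies again.
\end{proof}

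Let us call $I$ \emph{intermediate} if $I\neq\emptyset$ and $|\Pi\setminus I|\geq2$.

\subsection{Types $D$ and $E$}
Normalize the roots to have squared length $2$. Then $\beta\in\Delta^+$ lies in $\Sigma_I$ if and only if $(\beta,\alpha)>0$ for some $\alpha\in I$. We shall use that four generic planes through the origin of a $3$-space are not free, their characteristic polynomial being $(t-1)(t^2-3t+3)$.

\begin{lemma}\label{lem-DE}
If $\frg$ is $D_n$ $(n\geq4)$ or $E_n$, and $I$ is intermediate, then $\caA_I$ is not free.
\end{lemma}
\begin{proof}
First suppose that exactly one of the three end nodes $\alpha,\beta,\gamma$ of the Dynkin diagram lies in $I$, say $\alpha$. Let $\delta$ be the sum of all simple roots other than $\beta$ and $\gamma$. The roots in the span of $\beta,\delta,\gamma$ form a system of type $A_3$. Of its positive roots, $\beta$ and $\gamma$ lie in $C_I$. The other four, $\delta$, $\delta+\beta$, $\delta+\gamma$ and $\delta+\beta+\gamma$, have inner product $1$ with $\alpha$. So this localization of $\caA_I$ consists of four generic planes, and we are done in this case.

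In general we use induction on $n$. Removing $\alpha=\alpha_1$ from $D_n$ $(n\geq5)$, or $\alpha\in\{\alpha_1,\alpha_n\}$ from $E_n$, leaves a diagram of type $D$ or $E$. The induction hypothesis applies unless $I=\{\alpha\}$, or $\alpha\notin I$ and $|\Pi\setminus I|=2$. For $E_n$ this leaves only $\Pi\setminus I=\{\alpha_1,\alpha_n\}$, which the first paragraph covers.

For $D_n$, using the diagram symmetries when $n=4$, there remain the sets $I=\{\alpha_1\}$, the sets with $\Pi\setminus I=\{\alpha_1,\alpha_j\}$, and $I=\{\alpha_2\}$ in $D_4$. The first paragraph covers $I=\{\alpha_1\}$ and $j\geq n-1$. For $I=\{\alpha_2\}$ in $D_4$,
$$
\Sigma_I=\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_2+\alpha_4,\ \theta\}.
$$
Any four of these roots are independent, so $\chi(\caA_I,t)=(t-1)(t-2)(t^2-2t+2)$, and $\caA_I$ is not free.

Finally, let $\Pi\setminus I=\{\alpha_1,\alpha_j\}$ with $2\le j\le n-2$. Then
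\begin{equation}\label{CI-D}
C_I=\{e_1-e_2,\ e_1+e_j,\ e_{j-1}+e_j,\ e_1-e_{j+1},\ e_j-e_{j+1}\}.
\end{equation}
\begin{itemize}
\item[$\bullet$] If $j=2$, the roots of $\Sigma_I$ in the span of $e_1,e_2,e_n$ are $e_1\pm e_n$ and $e_2\pm e_n$. They give four generic planes.
\item[$\bullet$] If $j\geq4$, the roots of $\Sigma_I$ in the span of $e_1-e_2$, $e_2+e_{j-1}$, $e_{j-1}+e_j$ are $e_1+e_{j-1}$, $e_2+e_{j-1}$, $e_1-e_j$ and $e_2-e_j$. They give four generic planes.
\item[$\bullet$] If $j=3$, the span of $e_1,e_2,e_3,e_n$ contains a system of type $D_4$. It meets $C_I$ in the closed set $\{e_1-e_2,e_2+e_3,e_1+e_3\}$. By Lemma \ref{lem-closed}(i) and \eqref{OS-D}, the essential part of the localization has characteristic polynomial
$$
(t-1)\big[(t-3)^2(t-5)+3(t-3)^2+(t-2)\big]=(t-1)(t-2)(t^2-6t+10).
$$
\end{itemize}
None of these localizations is free.
\end{proof}

\begin{example}\label{ex-D7}
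Let $\frg=D_7$ and $\Pi\setminus I=\{\alpha_1,\alpha_2\}$. By \eqref{CI-D}, the parabolic bases in $C_I$ are $\emptyset$, four single roots, $\{e_1-e_2,e_2-e_3\}$ and $\{e_1\pm e_2\}$. By \eqref{OS-D}, $\chi(\caA_I,t)$ is $(t-1)(t-3)(t-5)(t-7)$ times
$$
(t-6)(t-9)(t-11)+4(t-6)(t-9)+(t-5)+(t-9)=(t-7)^2(t-8).
$$
Since $h=12$, we get
$$
\chi(\Shi^1_I,t)=(t-4)(t-5)^3(t-7)(t-9)(t-11).
$$
All roots are integers, although the cone is not free.
\end{example}

\subsection{Type $F_4$}

\begin{lemma}\label{lem-F}
If $\frg=F_4$ and $I$ is intermediate, then $\chi(\caA_I,t)$ has a nonreal root.
\end{lemma}
\begin{proof}
Let $g=|C_I|$, and let $\nu$ be the number of two-element parabolic bases in $C_I$. The exponents of $W$ are $1,5,7,11$, and $\chi_S(t)=(t-1)(t-5)(t-7)$ when $|S|=1$. Since $\Pi\not\subseteq C_I$, all $S\in\caB(C_I)$ have $|S|\le3$, so $t-1$ divides every $\chi_S$. By Lemma \ref{lem-closed},
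$$
\chi(\caA_I,t)/(t-1)=t^3-(23-g)t^2+(167-12g+\nu)t+\text{constant}.
$$
If this cubic has only real roots, then $(23-g)^2\geq3(167-12g+\nu)$. Equivalently,
\begin{equation}\label{F4-ineq}
3\nu\le g^2-10g+28.
\end{equation}

Write $[\pm\pm\pm]$ for $\frac12(e_1\pm e_2\pm e_3\pm e_4)$. The positive roots are these eight, the $e_i$, and the $e_i\pm e_j$ with $i<j$. The simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $[{-}{-}{-}]$. The set $\Sigma_I$ is the union, over $\alpha_i\in I$, of the following sets:
\begin{align*}
\alpha_1:&\quad e_2-e_3,\ e_2\pm e_4,\ e_1-e_3,\ e_1+e_2,\ e_2,\ [{+}{-}{\pm}];\\
\alpha_2:&\quad e_3-e_4,\ e_2-e_4,\ e_1-e_4,\ e_2+e_3,\ e_1+e_3,\ e_3,\ [{\pm}{+}{-}];\\
\alpha_3:&\quad e_1+e_4,\ e_2+e_4,\ e_3+e_4,\ e_1,\ e_2,\ e_3,\ e_4,\ [{\pm}{\pm}{+}];\\
\alpha_4:&\quad e_1-e_2,\ e_1-e_3,\ e_1-e_4,\ e_1,\ \text{all }[{\pm}{\pm}{\pm}]\text{ except }[{+}{+}{+}].
\end{align*}
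Two orthogonal roots of equal length span a system $B_2$ and are not a base of it. So two positive roots form a parabolic base exactly when they have equal length and negative inner product, or different lengths and nonpositive inner product. Counting these pairs in $C_I$ gives the table below. In it $I$ is listed by its indices, and $\nu$ is split into long--long, short--short and mixed pairs.
$$
\begin{array}{c|c|c|c|c}
I&g&\nu&3\nu&g^2-10g+28\\ \hline
1&16&3+7+33&129&124\\
2&16&4+7+33&132&124\\
3,\ 4&13&7+0+18&75&67\\
12&9&0+2+6&24&19\\
13,\ 14,\ 24&8&1+0+5&18&12\\
23&6&1+0+3&12&4\\
34&6&2+0+0&6&4
\end{array}
$$
Thus \eqref{F4-ineq} fails for all ten intermediate sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm-free}}
By Lemma \ref{lem-closed}(ii) we may replace $\Shi^k_I$ by $\caA_I$, both for freeness and for integrality of the roots. In cases (a)--(c), $\caA_I$ is free by Lemma \ref{lem-free}, so the roots are integers.

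Suppose that none of (a)--(c) holds. Then $I$ is intermediate, which excludes $G_2$. In types $B$ and $F_4$, some root of $\chi(\caA_I,t)$ is not an integer, by Theorem \ref{thm-B} and Lemma \ref{lem-F}. So $\caA_I$ is not free. In types $D$ and $E$ it is not free by Lemma \ref{lem-DE}. The last assertion is Example \ref{ex-D7}. \qed

\begin{rmk}
We have not determined all the sets $I$ in types $D$ and $E$ for which the roots are integers.
\end{rmk}

\end{document}
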